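\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,tikz-cd,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Kk}{\mathcal{K}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Tt}{\mathcal{T}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\clsp}{\overline{\operatorname{span}}}
\newcommand{\hatimes}{\mathbin{\widehat{\otimes}}}

\title[Pimsner's sequences and the unilateral shift]{Graded $C^*$-algebras, Pimsner's exact sequences, and the unilateral shift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the six-term sequences of Kumjian, Pask and Sims for the Kasparov
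groups of a graded Cuntz--Pimsner algebra. Tensoring the generators of the Toeplitz algebra
with operators on $\ell^2(\NN)$ reduces the main step to rotating one column of the
unilateral shift. The argument requires no calculations on Fock space, and the grading
contributes no signs. It applies to every countably generated graded correspondence over a
separable nuclear $C^*$-algebra.
\end{abstract}

\maketitle

\section{Introduction}

The objective of this paper is to simplify the proof of the main theorem of Kumjian, Pask
and Sims \cite[Theorem~4.4]{KPS}. That theorem concerns a full graded correspondence $X$
over a separable nuclear graded $C^*$-algebra $A$ which acts injectively and by compacts.
It provides two natural six-term sequences that compute the Kasparov groups of the
Cuntz--Pimsner algebra $\Oo_X$ from the class $[\id_A]-[X]\in KK(A,A)$. The graded
Pimsner--Voiculescu sequence of \cite{KPS}, and the formula given there for the graded
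$K$-theory of a graph algebra, both rest on it.

The difficulty is to show that the inclusion of $A$ in the Toeplitz algebra $\Tt_X$ is a
$KK$-equivalence. The proof in \cite{KPS} is modelled on Pimsner's \cite[\S4]{P}. It builds
a Kasparov module $M$ from two copies of the Fock space $\Ff_X$, one of them twisted by the
grading. It then writes down a path of maps from $X$ to operators on $\Ff_X\hatimes_A\Tt_X$,
and verifies that these are representations and that they differ by compacts. A further
calculation with $M$ produces the class $[\id_A]-[X]$. Patterson, Sierakowski, Sims and
Taylor \cite{PSST} extend this argument to relative Cuntz--Pimsner algebras of essential
correspondences. Katsura's proof for ungraded $K$-theory \cite[Appendix~C]{Kat} and
Lescure's recent proof for rings \cite{L} also follow Pimsner's construction on Fock space.
A route through $\ZZ_2$-equivariant $KK$-theory (see \cite[Remark~4.10(2)]{P} and \cite{H})
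would presuppose the whole of that construction.

We work with homomorphisms instead. If $V$ is an isometry of a subspace of $\ell^2(\NN)$,
then the formula $\xi\mapsto V\otimes\xi$ on $X$ determines a graded homomorphism $\Delta_V$
of $\Tt_X$. If $V$ is a rank-one projection $p$, then $\Delta_p$ is the stabilisation map
$x\mapsto p\otimes x$. Rotating the first column of the unilateral shift $S$ deforms it into
the direct sum of such a $p$ and another shift $W$. So $[\Delta_S]-[\Delta_W]$ represents
the identity of $\Tt_X$. On the other hand, $\Delta_S$ and $\Delta_W$ agree modulo an
algebra that contains $A$ as a full corner. These two observations give the
$KK$-equivalence.

Because the homotopy takes place in a tensor factor that involves neither $X$ nor the
grading, the representation identities and the compactness conditions are immediate. We do
not need the module $M$, the faithfulness of the Fock representation of $\Tt_X$, or the
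identification of the kernel of $\Tt_X\to\Oo_X$ with $\Kk(\Ff_X)$. The exact sequences do
not require $X$ to be full, or its left action to be injective or essential, so we also
recover the relative sequences of \cite{PSST}. Beyond the basic properties of $\Tt_X$ and of
the Kasparov product, we quote only Skandalis' exact sequences and the nuclearity and
lifting theorems needed to apply them. The proof in \cite{KPS} uses these too.

Several ingredients are borrowed. Tensoring with the shift goes back to Pimsner and
Voiculescu \cite{PV}, and the use of split exactness with a path of isometries is due to
Cuntz \cite{C}. The closest arguments we know are the extensions of his method to partial
automorphisms by Exel \cite[\S7]{E}, who also concludes by finding one-sided inverses, and
to smooth generalised crossed products by Gabriel and Grensing \cite{GG}. These treat
ungraded bimodules with $XX^*\subseteq A$, using a homotopy in a tensor product of two
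shifts. The decomposition in Lemma~\ref{lem:e} is used for $K$-theory in \cite[\S8]{Kat},
and our homotopy restricts to Pimsner's on a submodule (Remark~\ref{rmk:Pimsner}). What we
add is the observation that for an arbitrary correspondence the homotopy can be taken to be
an elementary tensor with one scalar factor, and the resulting short proof of the graded
theorem.

Section~\ref{sec:background} states the results that we quote. In
Section~\ref{sec:Toeplitz} we prove that $A$ and $\Tt_X$ are $KK$-equivalent
(Theorem~\ref{thm:equiv}). In Section~\ref{sec:6term} we obtain the six-term sequences
(Theorem~\ref{thm:6term}) and deduce the theorem of \cite{KPS}, including its naturality
statements (Corollary~\ref{cor:KPS}).

\section{Background}\label{sec:background}

\subsection*{Notation}
Apart from algebras of adjointable operators, all $C^*$-algebras are separable. Ideals are
closed, and are two-sided unless we say otherwise. For subsets $Y,Z$ of a $C^*$-algebra,
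$YZ$ is the \emph{closed linear span} of the products $yz$. A grading is an automorphism
$\alpha$ with $\alpha^2=\id$. A subspace is \emph{graded} if it is $\alpha$-invariant, and a
map is \emph{graded} if it intertwines the gradings.

Let $(\delta_n)_{n\ge0}$ be the usual basis of $\ell^2(\NN)$, let $S\delta_n=\delta_{n+1}$,
and let $p=1-SS^*$ be the projection onto $\CC\delta_0$. The algebra $C^*(S)$ contains the
compact operators $\Kk$. Evaluating symbols at $1$ gives a character $\varepsilon$ of
$C^*(S)$ with $\varepsilon(S)=1$ and $\varepsilon(\Kk)=0$. If $D$ is graded by $\alpha$, we
grade $C^*(S)\otimes D$ by $\id\otimes\alpha$.

\subsection*{Correspondences and their \texorpdfstring{$C^*$}{C*}-algebras}
A \emph{graded correspondence} over $(A,\alpha_A)$ is a right Hilbert $A$-module $X$ with a
left action $\varphi:A\to\Ll(X)$ and a linear map $\alpha_X$ such that $\alpha_X^2=\id$,
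\[
\alpha_X(a\cdot\xi\cdot b)=\alpha_A(a)\cdot\alpha_X(\xi)\cdot\alpha_A(b),
\quad\text{and}\quad
\langle\alpha_X\xi,\alpha_X\eta\rangle=\alpha_A(\langle\xi,\eta\rangle).
\]
A \emph{representation} of $X$ in a $C^*$-algebra consists of a homomorphism $\pi$ on $A$
and a linear map $t$ on $X$ with $t(a\cdot\xi\cdot b)=\pi(a)t(\xi)\pi(b)$ and
$t(\xi)^*t(\eta)=\pi(\langle\xi,\eta\rangle)$. The Toeplitz algebra $\Tt_X$ is generated by
a universal representation, and so inherits a grading.

The following elementary facts can be found in \cite[\S\S2--4]{Kat}. The universal
representation is injective on $A$ and $X$, so we regard both as subsets of $\Tt_X$, and
write $i_A:A\to\Tt_X$ for the inclusion. We have $XA=X$ and, with $X^0:=A$,
\begin{equation}\label{eq:span}
\Tt_X=\clsp\{\mu\nu^*:\mu\in X^m,\ \nu\in X^n,\ m,n\ge0\}.
\end{equation}
There is a homomorphism $\Kk(X)\to XX^*$ sending the rank-one operator $\theta_{\xi,\eta}$
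to $\xi\eta^*$.

Let $I$ be a graded ideal of $A$ with $\varphi(I)\subseteq\Kk(X)$. Composing $\varphi|_I$
with the homomorphism just described gives $\psi:I\to XX^*\subseteq\Tt_X$. Calculating with
rank-one operators shows that $\psi$ is graded and that
\begin{equation}\label{eq:psi}
\psi(a)\xi=a\xi\quad\text{and}\quad\psi(a)b=\psi(ab)
\qquad\text{for $a\in I$, $b\in A$, $\xi\in X$.}
\end{equation}
Put $e(a):=a-\psi(a)$, and let $J$ be the ideal of $\Tt_X$ generated by $e(I)$. The
\emph{relative Cuntz--Pimsner algebra} \cite{MS} is the graded algebra
$\Oo_{X,I}:=\Tt_X/J$, and $i:A\to\Oo_{X,I}$ denotes the canonical map. If $\varphi$ is
injective and $\varphi(A)\subseteq\Kk(X)$, then $\Oo_{X,A}$ is the Cuntz--Pimsner algebra
$\Oo_X$, and $i$ is injective \cite[\S4]{Kat}.

\subsection*{Kasparov theory}
Our reference is \cite[\S\S17--19]{B}. Graded $C^*$-algebras form an additive category with
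morphism groups $KK(C,D)$. Composition is the Kasparov product $\hatimes$, written from left
to right. A countably generated graded $C$--$D$ correspondence $Y$ on which $C$ acts by
compacts, equipped with the zero operator, defines a class $[Y]\in KK(C,D)$. Direct sums and
internal tensor products of such correspondences give the sums and products of their
classes. A graded homomorphism $f:C\to D$ makes $D$ into such a correspondence, whose class
is written $[f]$, and $f\mapsto[f]$ is a homotopy-invariant functor. We call $f$ a
\emph{$KK$-equivalence} if $[f]$ is invertible. The next lemma is standard.

\begin{lem}\label{lem:standard}
Let $f,g:C\to D$ be graded homomorphisms.
\begin{enumerate}
\item[(a)] If $R$ is a graded right ideal of $D$ containing $f(C)$, regarded as a $C$--$D$
correspondence via $f$, then $[R]=[f]$.
\item[(b)] If $f(C)g(C)=0$, then $[f+g]=[f]+[g]$.
\item[(c)] If $f$ is injective, $f(C)Df(C)\subseteq f(C)$ and $Df(C)D=D$, then $f$ is a
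$KK$-equivalence.
\end{enumerate}
\end{lem}
\begin{proof}
The right ideal $\{z\in C([0,1],D):z(0)\in R\}$ contains the constant functions $f(a)$, and
$f(ab^*)$ acts on it as $\theta_{f(a),f(b)}$. So it is a homotopy from $R$ to $D$, which
proves~(a). For~(b), apply~(a) to $f(C)D$, to $g(C)D$, and to their orthogonal sum. In~(c),
$R=f(C)D$ is a graded $C$--$D$ imprimitivity bimodule, so $[f]=[R]$ has inverse $[R^*]$.
\end{proof}

An extension $0\to N\xrightarrow{k}D\xrightarrow{r}Q\to0$ of graded $C^*$-algebras is
\emph{semisplit} if $r$ has a graded completely positive contractive section. Skandalis'
theorem \cite[Theorem~1.1]{S} then gives a class $\partial\in KK_1(Q,N)$ such that, for
every graded $B$, the products with $[k]$, $[r]$ and $\partial$ form six-term exact
sequences for $KK_*(B,\cdot)$ and for $KK_*(\cdot,B)$. These sequences are natural for
morphisms of extensions, because $\partial$ is defined by the canonical inclusions of $N$
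and of the suspension of $Q$ in the mapping cone of $r$. If the section is a graded
homomorphism, then $r_*$ is surjective in both degrees, and we obtain the exact sequence
\begin{equation}\label{eq:split}
0\to KK(B,N)\to KK(B,D)\to KK(B,Q)\to0.
\end{equation}

\section{Graded Toeplitz algebras and the unilateral shift}\label{sec:Toeplitz}

\subsection*{Set up}
From now on $A$ is a separable graded $C^*$-algebra and $X$ is a countably generated graded
correspondence over $A$, so that $\Tt_X$ is separable. We will use the following lemma once
in this section and once in the next.

\begin{lem}\label{lem:corner}
Let $A'$ be a graded ideal of $A$, and let $\rho:\Tt_X\to D$ and $c:A'\to D$ be graded
homomorphisms whose ranges generate $D$. Suppose that $c$ is injective and that
\[
c(a)\rho(b)=c(ab)\quad\text{and}\quad c(a)\rho(\xi)=0
\qquad\text{for $a\in A'$, $b\in A$, $\xi\in X$.}
\]
Then $c$ is a $KK$-equivalence from $A'$ to the ideal $Dc(A')D$.
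\end{lem}
\begin{proof}
For $\mu\in X^m$ and $\nu\in X^n$, the product $c(a)\rho(\mu\nu^*)c(a')$ equals
$c(a\mu\nu^*a')$ if $m=n=0$, and vanishes otherwise. So
$c(A')\rho(\Tt_X)c(A')\subseteq c(A')$ by~\eqref{eq:span}. Induction on the length of a word
in $\rho(\Tt_X)$ and $c(A')$ gives $c(A')Dc(A')\subseteq c(A')$. Now apply
Lemma~\ref{lem:standard}(c) to $c:A'\to Dc(A')D$.
\end{proof}

\subsection*{The \texorpdfstring{$KK$}{KK}-equivalence}
Suppose that $V\in C^*(S)$ is a partial isometry with $(V^*V)V=V$. Then
$a\mapsto V^*V\otimes a$ and $\xi\mapsto V\otimes\xi$ form a representation of $X$. So there
is a graded homomorphism
\[
\Delta_V:\Tt_X\to C^*(S)\otimes\Tt_X,\qquad
\Delta_V(a)=V^*V\otimes a,\qquad \Delta_V(\xi)=V\otimes\xi.
\]
We can take $V$ to be any isometry in $C^*(S)$, or $p$, or the shift $W:=S(1-p)$ of
$(1-p)\ell^2(\NN)$. We have $\Delta_p(x)=p\otimes x$ for all $x$. The ranges of $\Delta_p$
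and $\Delta_W$ are orthogonal, and $\Delta_{p+W}=\Delta_p+\Delta_W$.

\begin{thm}[{cf.\ \cite[Theorem~4.4]{P}, \cite[Theorem~4.2]{KPS}}]\label{thm:equiv}
The inclusion $i_A:A\to\Tt_X$ is a $KK$-equivalence.
\end{thm}
\begin{proof}
Let $D$ be the $C^*$-algebra generated by $\Delta_S(\Tt_X)$ and $p\otimes A$, and let $L$ be
the ideal of $D$ generated by $p\otimes A$. Write $\iota:L\to\Kk\otimes\Tt_X$ for the
inclusion. The formula $x\mapsto p\otimes x$ defines $KK$-equivalences
\[
c_A:A\to L\qquad\text{and}\qquad c_\Tt:\Tt_X\to\Kk\otimes\Tt_X,
\]
the first by Lemma~\ref{lem:corner} because $pS=0$, and the second by
Lemma~\ref{lem:standard}(c). It suffices to find $\beta\in KK(\Tt_X,L)$ such that
\begin{equation}\label{eq:goal}
[i_A]\hatimes\beta=[c_A]\qquad\text{and}\qquad\beta\hatimes[\iota]=[c_\Tt].
\end{equation}
For then $\beta$ has a left and a right inverse, so $\beta$ is invertible, and hence so is
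$[i_A]$.

The map $\varepsilon\otimes\id$ annihilates $\Kk\otimes\Tt_X$ and is a left inverse for
$\Delta_S$. So
\[
D=\Delta_S(\Tt_X)+L\qquad\text{and}\qquad E:=\Delta_S(\Tt_X)+\Kk\otimes\Tt_X
\]
are split extensions of $\Tt_X$, with ideals $L$ and $\Kk\otimes\Tt_X$. For $a\in A$ and
$\xi\in X$,
\[
\Delta_S(a)-\Delta_W(a)=p\otimes a\qquad\text{and}\qquad
\Delta_S(\xi a)-\Delta_W(\xi a)=\Delta_S(\xi)(p\otimes a).
\]
Hence $\Delta_W$ takes values in $D$ and agrees with $\Delta_S$ modulo $L$.
By~\eqref{eq:split}, there exists $\beta\in KK(\Tt_X,L)$ whose image in $KK(\Tt_X,D)$ is
$[\Delta_S]-[\Delta_W]$. By~\eqref{eq:split} again, we may check the two
equations~\eqref{eq:goal} in $KK(A,D)$ and $KK(\Tt_X,E)$ respectively.

On $A$, the map $\Delta_S$ is the orthogonal sum of $\Delta_W$ and $c_A$. So
Lemma~\ref{lem:standard}(b) gives the first equation.

For the second, define isometries $V_t$, for $0\le t\le\pi/2$, by
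\[
V_t\delta_0=(\cos t)\delta_1+(\sin t)\delta_0\qquad\text{and}\qquad
V_t\delta_n=\delta_{n+1}\quad\text{for $n\ge1$.}
\]
This is a norm-continuous path in $S+\Kk$ from $S$ to $p+W$. So the $\Delta_{V_t}$ form a
homotopy of graded homomorphisms $\Tt_X\to E$ from $\Delta_S$ to $\Delta_p+\Delta_W$. Thus
$[\Delta_S]-[\Delta_W]=[\Delta_p]$ in $KK(\Tt_X,E)$, and $[\Delta_p]$ is the image of
$[c_\Tt]$.
\end{proof}

\begin{rmk}\label{rmk:Pimsner}
Suppose that the left action is essential, meaning that $AX=X$. The map
$\mu\otimes x\mapsto\delta_n\otimes\mu x$, for $\mu\in X^n$, embeds $\Ff_X\hatimes_A\Tt_X$
in $\ell^2(\NN)\otimes\Tt_X$, and the restrictions of the $\Delta_{V_t}$ to its range form
Pimsner's homotopy. That range is not in general of the form $\ell^2(\NN)\otimes R$, so the
factorisation $V_t\otimes\xi$ is not visible there. This accounts for the calculations in
\cite{P,KPS} that we have been able to omit.
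\end{rmk}

\section{Six-term sequences for graded Cuntz--Pimsner algebras}\label{sec:6term}

Fix a graded ideal $I$ of $A$ with $\varphi(I)\subseteq\Kk(X)$, and let $\psi$, $e$ and $J$
be as in Section~\ref{sec:background}. Write $\iota_I:I\to A$ and $j:J\to\Tt_X$ for the
inclusions. Restricting the left action to $I$ gives a class $[X]\in KK(I,A)$.

\begin{lem}[{cf.\ \cite[\S8]{Kat}, \cite[Lemma~4.3]{KPS}}]\label{lem:e}
The map $e:I\to J$ is a graded homomorphism and a $KK$-equivalence, and
\[
[e]\hatimes[j]=([\iota_I]-[X])\hatimes[i_A].
\]
\end{lem}
\begin{proof}
By~\eqref{eq:psi} we have $e(a)\xi=0$ and $e(a)b=e(ab)$ for $a\in I$, $b\in A$ and
$\xi\in X$. Since $\psi(I)\subseteq XX^*$, it follows that $e(I)\psi(I)=0$ and that $e$ is a
graded homomorphism. It is injective, because $pS=0$ gives
$(p\otimes1)\Delta_S(e(a))=p\otimes a$. So Lemma~\ref{lem:corner}, with $\rho=\id$, shows
that $e$ is a $KK$-equivalence.

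The map $\xi\otimes x\mapsto\xi x$ is a graded unitary from $X\hatimes_A\Tt_X$ onto the
right ideal $X\Tt_X$. This right ideal contains $\psi(I)$, and by~\eqref{eq:psi} the unitary
carries the left action of $I$ to $\psi$. So $[X]\hatimes[i_A]=[\psi]$ by
Lemma~\ref{lem:standard}(a). As $i_A\circ\iota_I$ is the orthogonal sum of $j\circ e$ and
$\psi$, the formula follows from Lemma~\ref{lem:standard}(b).
\end{proof}

Let $(C,Y,I')$ be a second triple of the same kind as $(A,X,I)$. A \emph{morphism} from
$(A,X,I)$ to $(C,Y,I')$ consists of a graded homomorphism $\theta_A:A\to C$ with
$\theta_A(I)\subseteq I'$ and a graded linear map $\theta_X:X\to Y$, which together respect
the module actions and inner products. It induces a graded homomorphism
$\theta:\Tt_X\to\Tt_Y$. We call the morphism \emph{covariant} if
$\theta\circ\psi_X=\psi_Y\circ\theta_A$ on $I$, or equivalently if
$\theta\circ e_X=e_Y\circ\theta_A$ on $I$.

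\begin{thm}[{cf.\ \cite[Theorem~4.9]{P}, \cite{KPS,PSST}}]\label{thm:6term}
Let $A$ and $B$ be separable graded $C^*$-algebras with $A$ nuclear. Let $X$ be a countably
generated graded correspondence over $A$, and let $I$ be a graded ideal of $A$ that acts on
$X$ by compacts. Put $\kappa:=[\iota_I]-[X]\in KK(I,A)$. There are exact sequences
\begin{equation}\label{eq:exact1}
\begin{tikzcd}[column sep=large]
KK_0(B,I)\arrow[r,"\cdot\hatimes\kappa"] & KK_0(B,A)\arrow[r,"i_*"]
  & KK_0(B,\Oo_{X,I})\arrow[d]\\
KK_1(B,\Oo_{X,I})\arrow[u] & KK_1(B,A)\arrow[l,"i_*"']
  & KK_1(B,I)\arrow[l,"\cdot\hatimes\kappa"']
\end{tikzcd}
\end{equation}
and
\begin{equation}\label{eq:exact2}
\begin{tikzcd}[column sep=large]
KK_0(I,B)\arrow[d] & KK_0(A,B)\arrow[l,"\kappa\hatimes\cdot"']
  & KK_0(\Oo_{X,I},B)\arrow[l,"i^*"']\\
KK_1(\Oo_{X,I},B)\arrow[r,"i^*"] & KK_1(A,B)\arrow[r,"\kappa\hatimes\cdot"]
  & KK_1(I,B).\arrow[u]
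\end{tikzcd}
\end{equation}
Both are natural in $B$, and natural for covariant morphisms between triples with nuclear
coefficient algebras.
\end{thm}
\begin{proof}
Nuclearity passes from $A$ to $\Tt_X$ \cite[Theorem~7.2]{Kat}, and hence to its quotient
$\Oo_{X,I}$. By the Choi--Effros theorem \cite{CE}, a surjection onto a separable nuclear
$C^*$-algebra has a completely positive contractive section. Averaging over the gradings
makes the section graded. So Skandalis' theorem applies to
\begin{equation}\label{eq:ext}
0\to J\xrightarrow{j}\Tt_X\xrightarrow{q}\Oo_{X,I}\to0.
\end{equation}
In the two resulting sequences, use the $KK$-equivalences $e$ and $i_A$ to replace $J$ by
$I$ and $\Tt_X$ by $A$. The classes $[j]$, $[q]$ and $\partial$ become
\[
[e]\hatimes[j]\hatimes[i_A]^{-1}=\kappa,\qquad [i_A]\hatimes[q]=[i],
\qquad\text{and}\qquad\partial\hatimes[e]^{-1},
\]
where the first equality is Lemma~\ref{lem:e}. This gives \eqref{eq:exact1}
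and~\eqref{eq:exact2}.

Every arrow is a product with a class independent of $B$, so the sequences are natural in
$B$. For a covariant morphism we have $\theta\circ e_X=e_Y\circ\theta_A$ and
$\theta\circ i_A=i_C\circ\theta_A$. So $\theta$ induces a morphism of the
extensions~\eqref{eq:ext} that commutes with both replacements, and the remaining assertion
follows from the naturality of Skandalis' sequences.
\end{proof}

We finish by checking that this contains the theorem of \cite{KPS}. Essentiality is a
standing hypothesis there, and naturality is phrased in terms of an induced homomorphism of
Cuntz--Pimsner algebras rather than in terms of covariance.

\begin{cor}[{\cite[Theorem~4.4]{KPS}}]\label{cor:KPS}
Suppose that $A$ and $B$ are separable and graded, that $A$ is nuclear, and that $X$ is a
full graded correspondence on which $A$ acts injectively, essentially and by compacts. Then
\eqref{eq:exact1} and~\eqref{eq:exact2} are exact with $I=A$, $\Oo_{X,I}=\Oo_X$ and
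$\kappa=[\id_A]-[X]$. They are natural in $B$. They are also natural for every morphism from
$(A,X)$ to another such pair $(C,Y)$ that induces a homomorphism $\Oo_X\to\Oo_Y$.
\end{cor}
\begin{proof}
The separable set $\varphi(A)$ lies in the closed span of countably many operators
$\theta_{\xi_n,\eta_n}$. Since the action is essential, the $\xi_n$ generate $X$. So
Theorem~\ref{thm:6term} applies, and we need only show that a morphism with
$\theta(J_X)\subseteq J_Y$ is covariant. For $a\in A$, the element
\[
z:=\theta(\psi_X(a))-\psi_Y(\theta_A(a))=e_Y(\theta_A(a))-\theta(e_X(a))
\]
lies in $YY^*\cap J_Y$. Since $C\to\Oo_Y$ is injective, $Y^*zY\subseteq C\cap J_Y=0$. Hence
$(YY^*)z(YY^*)=0$, and so $z=0$.
\end{proof}

\begin{rmk}
The boundary maps also agree with those of \cite{KPS}, which are defined by
$\partial\hatimes[\Ff_X]$ after identifying $J$ with $\Kk(\Ff_X)$. Indeed, $e(a)$ acts as
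$a$ on the summand $A$ of $\Ff_X$ and as zero on the other summands. So
$[e]\hatimes[\Ff_X]=[\id_A]$, and $[\Ff_X]=[e]^{-1}$. Taking $B=\CC$ in~\eqref{eq:exact1}
therefore gives precisely the sequence in graded $K$-theory that is applied in \cite{KPS} to
crossed products by $\ZZ$ and to graph algebras.
\end{rmk}

\end{document}
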